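\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{condition}[theo]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Dd}{\mathrm D}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{\bf The Dimension Spectrum of the Statistical Equilibrium\\ of a Stochastic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\slshape\bfseries Summary.} The dimension formula of Ledrappier and Young gives the mass which the statistical equilibrium of a stochastic flow puts on a typical small ball. We determine the scaling exponents of all positive moments of this mass, in every dimension $d\ge2$. They are given by the zero of a pressure built from negative moments of the singular values of the linearized flow. The result holds for smooth, sufficiently nondegenerate flows on the torus, with no symmetry assumption, and for isotropic Ornstein-Uhlenbeck and Brownian flows with smooth integrable covariance and positive top Lyapunov exponent. In the isotropic case the exponents are explicit, and they become constant beyond a finite order unless the flow preserves volume. This proves, for all positive orders, the multifractal formula predicted by Bec, Gaw\k{e}dzki and Horvai.
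\end{quote}

\section{Introduction}

A stochastic flow which does not preserve volume gathers a uniform cloud of particles into a random measure $\mu$, its statistical equilibrium. Two questions about the small scale structure of $\mu$ suggest themselves:
\begin{enumerate}
\item How much mass does a small ball around a typical particle carry?
\item How strongly does this mass fluctuate?
\end{enumerate}
Ledrappier and Young \cite{LY} answered the first question for flows on compact manifolds: the pointwise dimension of $\mu$ is the Lyapunov dimension. Van Bargen and Dimitroff \cite{BD} carried this over to isotropic Ornstein-Uhlenbeck flows. The present paper is about the second question.

Here is the setting. Let $d\ge2$ and let $F$ be a centered Gaussian vector field with $\E F(s,x)F(t,y)^T=(s\wedge t)\,b(x,y)$ for $s,t\ge0$, extended to all real times with stationary independent increments. Let $\phi$ be the flow of the It\^o equation
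\[
\phi_{s,t}(x)=x+\int_s^tF(\dd u,\phi_{s,u}(x))+\int_s^t a(\phi_{s,u}(x))\,\dd u ,\qquad \phi_t:=\phi_{0,t}.
\]
\begin{defi}\label{classes}
We consider three classes of flows on a space $X$.
\begin{itemize}
\item[(T)] $X=\R^d/\mathbb Z^d$, and $a$, $b$ are arbitrary smooth coefficients.
\item[(OU)] $X=\R^d$ and $a(x)=-cx$ with $c>0$. The covariance $b(x,y)=b(x-y)$ is isotropic, integrable and $C^\infty$ with bounded derivatives, and $b(0)=\mathrm{Id}$. These are \emph{isotropic Ornstein-Uhlenbeck flows} (IOUFs).
\item[(B)] The same with $c=0$. These are \emph{isotropic Brownian flows} (IBFs).
\end{itemize}
We put $U=X$ in the cases (T) and (OU), and $U=[0,1)^d$ in the case (B), where $\mu$ has infinite mass.
\end{defi}
For $p>0$ the \emph{mass exponent} of order $p$ is
\begin{equation}\label{xi}
\xi(p)=\lim_{r\to0}\frac{1}{\log r}\,\log\E\int_U\mu(\mathrm B(x,r))^p\,\mu(\dd x),
\end{equation}
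provided that the limit exists. The ratio $\xi(p)/p$ is the annealed R\'enyi (or Hentschel-Procaccia) dimension of order $p+1$.

Physicists have long expected these dimensions to be determined by the large deviations of the finite time Lyapunov exponents, see \cite{GBP,RGO,BFF}. Bec, Gaw\k{e}dzki and Horvai \cite{BGH} derived a precise relation heuristically in the plane (they report that Fouxon found it independently) and indicated that it extends to higher dimensions. They evaluated it for the planar Kraichnan model and predicted that $\xi(p)$ is constant for large $p$. To our knowledge the only positive order treated rigorously so far is $p=1$, which reduces to the two-point motion \cite{LeJ,Bax}.

We prove the relation for every real $p>0$ and every $d\ge2$. Under the conditions of Section \ref{facts}, which for IOUFs and IBFs just say that the top Lyapunov exponent is positive,
\[
\xi(p)=p\cdot\sup\Big\{s\in[0,d]:\ \int_{[0,1)^d}\E\big[\Phi^s(\Dd\phi_t(x))^{-p}\big]\dd x\ \text{ decays exponentially in }t\Big\},
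\]
where $\Phi^s$ is the singular value function. For isotropic flows we compute the right-hand side. It is conjectured in \cite{BD} that the dimension of the equilibrium of an IBF is the limit of the dimensions for the IOUFs as $c\to0$. Our formula gives the corresponding statement for every R\'enyi dimension of order greater than one. We do not treat $p<0$, and we make no claim about the exponents obtained by omitting the expectation in \eqref{xi}.

The formula has the same shape as Falconer's formula for self-affine measures. He proved that formula for almost all translations when $p\le1$ \cite{F99}, and for all $p>0$ when independent random translations are added at every level of the construction \cite{F10}. A smooth flow has neither affine maps nor such independence, and most of our work goes into replacing them. We show that masses of separated sets are almost independent, using a finite version of Bismut's variation of the noise \cite{Bis}. This leads to an inequality of Rosenthal's type \cite{Ros}. Iterating it leaves the Lebesgue volumes of certain thin curved sets, which we control by polynomial approximation, an idea due to Yomdin \cite{Yom}. The opposite bound adapts the covering argument of Douady and Oesterl\'e \cite{DO}.

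Section 2 collects the hypotheses and some general facts. Section 3 contains the main theorem and its proof. In Section 4 we evaluate the formula for isotropic flows.

\section{General facts on the flows}\label{facts}

Constants $C,K,\dots$ may change from line to line. We write $|S|$ for Lebesgue measure and $\|\cdot\|_m$ for the norm of $L^m(\P)$. Flows on the torus are lifted to $\R^d$ when convenient. The spatial derivatives of $\phi_t$ and the inverse of $\Dd\phi_t$ solve a triangular system of linear equations with bounded characteristics. The Burkholder, Gronwall and Sobolev inequalities therefore give the standard bound (cf.\ \cite[Chapter 4]{Ku})
\begin{equation}\label{mom}
\E\sup_{x\in Q}\Big(\|\Dd\phi_t(x)^{-1}\|+\sum_{j=1}^N\|\Dd^j\phi_t(x)\|\Big)^m\le Ce^{Ct},\qquad C=C(N,m),
\end{equation}
for all $t\ge0$, uniformly over unit cubes $Q$. We use two conditions.

\begin{condition}[E, expansion]
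For some $T_0>0$ we have $\inf_{x,\,|v|=1}\E\log|\Dd\phi_{T_0}(x)v|>0$.
\end{condition}

\begin{condition}[N$_n$, nondegeneracy]
There are $c_0,K_0>0$ with the following property. If $0<\delta\le1$ and $\dist(x_0,x_i)\ge\delta$ for $i=1,\dots,n$, then for all $\zeta_0,\dots,\zeta_n\in\R^d$
\begin{equation}\label{N}
\sum_{i,j=0}^n\zeta_i\cdot b(x_i,x_j)\zeta_j\ \ge\ c_0\,\delta^{K_0}|\zeta_0|^2 .
\end{equation}
The points $x_1,\dots,x_n$ need not be distinct.
\end{condition}

We call $\phi$ \emph{locally isotropic} if $b(x,y)=b(x-y)$, $a(x)=-cx$ (with $c=0$ on the torus) and
\[
-\partial_k\partial_lb_{ij}(0)=\beta_N\delta_{ij}\delta_{kl}+\beta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad
\beta:=\tfrac12(\beta_L-\beta_N),\quad \alpha:=\tfrac12(\beta_L+\beta_N),
\]
for some $\beta_L,\beta_N>0$. This covers IOUFs, IBFs and the periodic Kraichnan model of \cite{BGH}. For such flows $A_t=\Dd\phi_t(x)$ solves $\dd A=\dd G\,A-cA\,\dd t$, where $G$ is a matrix Brownian motion whose law does not depend on $x$ and is invariant under orthogonal conjugation. Write a matrix as $A=OR$ with $O$ orthogonal and $R$ upper triangular with positive diagonal, and let $Y(A)=(\log R_{ii})_{i\le d}$. By It\^o's formula (see \cite{LeJ,BH}, and \cite{BD} for $c>0$), $Y(A_t)$ is a Brownian motion with covariance matrix $(\alpha\delta_{ij}+\beta)$ and drift
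\begin{equation}\label{lyap}
\lambda_i=(d-i)\frac{\beta_N}2-i\frac{\beta_L}2-c,\qquad i=1,\dots,d.
\end{equation}
These are the Lyapunov exponents. In particular (E) is equivalent to $\lambda_1>0$ for locally isotropic flows.

\begin{propo}\label{verify}
\textnormal{(a)} In the cases \textnormal{(OU)} and \textnormal{(B)}, condition \textnormal{(N$_n$)} holds for all $n$.

\textnormal{(b)} In the case \textnormal{(T)}, suppose that $F$ has an independent, spatially homogeneous summand whose covariance has positive definite Fourier coefficients for $0<|k|_\infty\le n+1$. Then \textnormal{(N$_n$)} holds, and \textnormal{(E)} is equivalent to the positivity of the top Lyapunov exponent.
\end{propo}
\begin{proof}
(a) The Fourier transform of $b$ is continuous, nonnegative, isotropic and not identically zero. So on some ball $\mathrm B(k_0,\rho)$ it dominates a positive multiple of the projection onto $k$, or of the projection onto $k^\perp$. Let $L(k)\zeta$ be $k\cdot\zeta$ or $k\wedge\zeta$ accordingly, and take $x_0=0$. The left side of \eqref{N} is at least $C^{-1}\int_{\mathrm B(k_0,\rho)}|f|^2$, where $f(k)=\sum_{i=0}^ne^{\mathrm ik\cdot x_i}L(k)\zeta_i$.

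For $i\ge1$ let $w_i$ be the positive multiple of $x_i$ of length $\min(\rho/4n,1/|x_i|)$, so that $\delta/C\le w_i\cdot x_i\le1$. Put $\Delta_if(k)=e^{-\mathrm iw_i\cdot x_i}f(k+w_i)-f(k)$. These operators commute, and $\Delta_i^2$ annihilates the $i$-th term of $f$. Hence $\Delta_1^2\cdots\Delta_n^2f$ is an affine function with linear part $\prod_i(e^{-\mathrm iw_i\cdot x_i}-1)^2L(k)\zeta_0$. Its $L^2$ norm on $\mathrm B(k_0,\rho/2)$ is thus at least $C^{-1}\delta^{2n}|\zeta_0|$, and it is at most $4^n\|f\|_{L^2(\mathrm B(k_0,\rho))}$.

(b) For $i\ge1$ choose a coordinate $j(i)$ in which $x_0$ and $x_i$ differ by at least $\delta/\sqrt d$ modulo $1$. With $e(u)=e^{2\pi\mathrm iu}$ put
\[
g(z)=e(z^1-x_0^1)\prod_{i=1}^n\frac{e(z^{j(i)})-e(x_i^{j(i)})}{e(x_0^{j(i)})-e(x_i^{j(i)})} .
\]
The frequencies of $g$ satisfy $0<|k|_\infty\le n+1$, and its coefficients are $O(\delta^{-n})$. Since $\zeta_0=\sum_ig(x_i)\zeta_i=\sum_k\hat g(k)\sum_ie(k\cdot x_i)\zeta_i$, the Cauchy-Schwarz inequality gives \eqref{N}. Further, $(F(1,x),\Dd F(1,x))$ has a nondegenerate covariance. So the diffusion induced on the projective bundle is elliptic and has a unique invariant probability measure. By Khasminskii's formula, $t^{-1}\E\log|\Dd\phi_t(x)v|$ converges to the top exponent uniformly in $x$ and $|v|=1$.
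\end{proof}

\emph{From now on we assume \textnormal{(E)} and \textnormal{(N$_1$)}.} The next estimate is of a well known type \cite{BS,Bax}.

\begin{lemma}\label{Vlem}
There are $\theta\in(0,1)$ and $\gamma>0$ such that $\E|\Dd\phi_t(x)v|^{-2\theta}\le Ce^{-\gamma t}$ for $|v|=1$, and such that $V(x,y):=(\dist(x,y)\wedge1)^{-\theta}$ satisfies
\begin{equation}\label{V}
\|V(\phi_tx,\phi_ty)\|_2\le Ce^{-\gamma t}V(x,y)+C\qquad(t\ge0).
\end{equation}
\end{lemma}
\begin{proof}
By (E), \eqref{mom} and a Taylor expansion in $\theta$, we have $\sup_{x,v}\E|\Dd\phi_{T_0}(x)v|^{-2\theta}<1$ for small $\theta$. Iteration gives the first claim. The ratio $\dist(\phi_tx,\phi_ty)/\dist(x,y)$ has negative moments of all orders, bounded uniformly in $x\ne y$ and $t\le T_0$. On $\R^d$ this follows from It\^o's formula, and on the torus from \eqref{mom}. As $\dist(x,y)\to0$, the difference between this ratio and $|\Dd\phi_t(x)v|$, where $v$ is the direction of $y-x$, tends to zero in probability, uniformly. Hence $\E V^2(\phi_{T_0}x,\phi_{T_0}y)\le\kappa V^2(x,y)+C$ with $\kappa<1$, and $\E V^2(\phi_tx,\phi_ty)\le CV^2(x,y)$ for $t\le T_0$. Iterate again.
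\end{proof}

Let $\sigma_1(A)\ge\dots\ge\sigma_d(A)$ be the singular values of $A$. For $s\in[k,k+1]\subset[0,d]$ with $k$ an integer, the \emph{singular value function} is $\Phi^s=\sigma_1\cdots\sigma_k\,\sigma_{k+1}^{s-k}$. It is submultiplicative in $A$ and log-concave in $s$.

\begin{propo}\label{press}
Let $p>0$ and $a_t(x)=\E\,\Phi^s(\Dd\phi_t(x))^{-p}$. The limits
\[
P(s,p):=\lim_{t\to\infty}\frac1t\log\int_{[0,1)^d}a_t(x)\,\dd x=\lim_{t\to\infty}\frac1t\log\inf_xa_t(x)
\]
exist, are finite and coincide. The number $s_p:=\sup\{s\in[0,d]:P(s,p)<0\}$ is positive. Moreover $P(\cdot,p)<0$ on $(0,s_p)$ and $P(\cdot,p)>0$ on $(s_p,d]$.
\end{propo}
\begin{proof}
The function $t\mapsto\inf_xa_t(x)$ is supermultiplicative, and $C^{-1}e^{-Ct}\le a_t\le Ce^{Ct}$ by \eqref{mom}. So the second limit exists. On $\R^d$ the function $a_t$ is constant. On the torus the one-point motion is elliptic by \eqref{N}, so its transition density at time $1$ is bounded below. With $W=\Phi^s(\Dd\phi_1(x))^{-p}$ we have $a_{t+1}(x)\ge\E[Wa_t(\phi_1x)]$, and H\"older's inequality gives
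\[
C^{-1}\!\int a_t\le\E\, a_t(\phi_1x)\le a_{t+1}(x)^{1-\epsilon}\big(\E W^{1-1/\epsilon}\,\sup a_t\big)^\epsilon\le C_\epsilon e^{C\epsilon t}a_{t+1}(x)^{1-\epsilon}
\]
for every $\epsilon\in(0,1)$. Thus the limits agree. Finally $P(\cdot,p)$ is convex and vanishes at $0$, and it is negative for small $s>0$ by Lemma \ref{Vlem}.
\end{proof}

Let $\nu$ be the invariant measure of the one-point motion. It is a probability measure with bounded density in the cases (T) and (OU), and Lebesgue measure in the case (B). By martingale convergence the \emph{statistical equilibrium} $\mu_t=\lim_{s\to-\infty}(\phi_{s,t})_*\nu$ exists almost surely, as a weak limit in the first two cases and as a vague limit in the third \cite{LeJ,Bax,BD}. It is stationary in $t$, is independent of the flow after time $t$, and satisfies $\mu_t=(\phi_{s,t})_*\mu_s$. We write $\mu=\mu_0$.

In the cases (T) and (OU), $\mu$ is a probability measure with $\E\mu=\nu$, and \eqref{V} together with Fatou's lemma gives $\E\iint V\dd\mu\,\dd\mu<\infty$. For an IBF we need the following substitute.

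\begin{propo}\label{IBF}
In the case \textnormal{(B)} we have $\E\mu=\nu$. For every $N$ and every cube $\Lambda$ of side $L\ge1$,
\[
\|\mu(\Lambda)\|_N\le C_NL^d\qquad\text{and}\qquad\E\iint_{\Lambda\times\Lambda}V\dd\mu\,\dd\mu\le CL^{2d}.
\]
\end{propo}
\begin{proof}
\textbf{Step 1.} We show that for $t\ge1$
\begin{equation}\label{occ}
\int_0^t\E\|b(\phi_ux-\phi_uy)\|^2\dd u\le C\sqrt t\;V(x,y).
\end{equation}
The function $\|b\|$ is radial, Lipschitz and integrable, so $\|b(z)\|^2\le C/(1+|z|)$. The distance $r_u=|\phi_ux-\phi_uy|$ is a diffusion with generator \cite{BH}
\[
\mathcal A=(1-B_L(r))\,\partial_r^2+(d-1)\frac{1-B_N(r)}r\,\partial_r ,
\]
where $B_L(r)=b_{11}(re_1)$ and $B_N(r)=b_{11}(re_2)$. Let $\chi\le0$ be smooth, equal to $\log r$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$. Then $\mathcal A\chi$ is bounded and tends to $\lambda_1>0$ as $r\to0$. Also $\mathcal Ar\ge0$, and by (N$_1$) the function $r\mathcal Ar$ is bounded below away from $r=0$. Hence $f=C_1r+\chi$ satisfies $\mathcal Af\ge C^{-1}/(1+r)$ if $C_1$ is large. It\^o's formula bounds the left side of \eqref{occ} by $C\,\E[f(r_t)-f(r_0)]\le C(\sqrt t-\chi(r_0))$, which proves \eqref{occ}.

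\textbf{Step 2.} Fix an integer $N\ge2$. Let $\nu_t=(\phi_t)_*\nu$ and let $g_\tau$ be the centered Gaussian density with covariance $\tau\,\mathrm{Id}$. Each one-point motion is a Brownian motion. So H\"older's inequality gives, for $0\le u\le\tau$, $f\ge0$ and $K=1+2N$,
\begin{equation}\label{gauss}
\E\Big[f(\phi_uy_1,\phi_uy_2)\prod_{i=1}^Ng_\tau(\phi_uy_i)\Big]\le C\,\|f(\phi_uy_1,\phi_uy_2)\|_2\prod_{i=1}^Ng_{K\tau}(y_i).
\end{equation}
Fix $t^*<\infty$ and define, for $\tau\ge1$,
\[
\Gamma(\tau)=\sup_{\tau'\ge\tau}\ \sup_{t\le t^*}\ \E\int V(y_1,y_2)\prod_{i=1}^Ng_{\tau'}(y_i)\,\nu_t^{\otimes N}(\dd y).
\]
This is finite by \eqref{V} and finitely many applications of \eqref{gauss}. The constants below do not depend on $t^*$.

Apply It\^o's formula to $u\mapsto\prod_ig_{s}(\phi_uy_i)$ with $s=\tau+t-u$, and integrate over $y$. Only the mixed second derivatives contribute to the drift, and $|\nabla g_s|\le Cs^{-1/2}g_{2s}$. Thus for $t\le t^*$
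\[
\E\,\nu_t(g_\tau)^N\le1+C\int_0^t\frac{\dd u}s\;\E\int\|b(y_1-y_2)\|\prod_ig_{2s}(y_i)\,\nu_u^{\otimes N}(\dd y).
\]
Split the time integral into the intervals on which $\tau'\le s<2\tau'$, where $\tau'=2^j\tau$. On such an interval $g_{2s}\le Cg_{4\tau'}$. Apply \eqref{gauss} from its left endpoint, then the Cauchy-Schwarz inequality in time and \eqref{occ}. The interval contributes at most $C\tau'^{-1/4}\Gamma(\tau)$. Therefore
\[
\E\,\nu_t(g_\tau)^N\le1+C\tau^{-1/4}\Gamma(\tau).
\]
To bound $\Gamma(\tau)$, go back in time by $\min(t,\tau')$ and use \eqref{gauss} and \eqref{V}. If $t\le\tau'$ we arrive at Lebesgue measure and obtain a constant. Otherwise we use the last display. This gives
\[
\Gamma(\tau)\le C+C\big(\tau^{-1/4}+e^{-\gamma\tau}\big)\Gamma(\tau).
\]
For a fixed large $\tau$ it follows that $\Gamma(\tau)\le2C$, whatever $t^*$ is. Uniform integrability, Fatou's lemma and translation invariance now give all the assertions.
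\end{proof}

\section{The dimension spectrum of the statistical equilibrium}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $p>0$, and let $\phi$ be a flow as in Definition \ref{classes} which satisfies \textnormal{(E)} and \textnormal{(N$_n$)} with $n=\lceil p\rceil$. Then the limit \eqref{xi} exists and
\[
\xi(p)=p\,s_p .
\]
In particular this holds for all $p>0$ in the cases \textnormal{(OU)} and \textnormal{(B)} whenever $\lambda_1>0$.
\end{theo}

\begin{corollary}[Saturation]\label{sat}
Assume \textnormal{(E)}, and \textnormal{(N$_n$)} for all $n$. Let $\xi_\infty=\sup\{u>0:P(1,u)<0\}$. Then $\xi$ is nondecreasing, $\xi\le\xi_\infty$, and $\xi(p)=\xi_\infty$ for all $p\ge\xi_\infty$.
\end{corollary}
\begin{proof}
The function $s\mapsto s^{-1}\log\Phi^s$ is nonincreasing, and it is constant on $(0,1]$. Hence $P(u/p,p)$ is nonincreasing in $p$ and equals $P(1,u)$ for $p\ge u$. Also $P(1,u)<0$ for $0<u<\xi_\infty$, by convexity in $u$. Now apply the theorem.
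\end{proof}

For the rest of this section put $q=p+1$ and $n=\lceil p\rceil<q$. For $r$ a negative power of $2$, let $\Qq_r$ be the partition of $X$ into dyadic cubes of side $r$, and put
\[
M(r)=\E\sum_{Q\in\Qq_r,\ Q\subset U}\mu(Q)^q .
\]
A ball of radius $r$ meets at most $3^d$ of these cubes, and each cube has diameter at most $\sqrt d\,r$. So it suffices to prove $M(r)=r^{ps_p+o(1)}$.

The idea for the upper bound is as follows. We pull a cube of side $r$ back by the flow and cut it, at regular times, into pieces of a size $\delta$ which is a tiny power of $r$. The masses of different pieces are almost independent. Their sum is therefore either comparable to the Lebesgue volume or dominated by single pieces, and in the second case we go on cutting. In the end only volumes remain, and these can be expressed through $\Dd\phi$.

\subsection{A decoupling inequality}

Call a random measure \emph{admissible} if, up to a time shift, it has the form $\pi=(\phi_t)_*\pi'$ with $t\ge1$, where $\pi'$ has mass at most $1$, is independent of the flow after time $0$, and satisfies $\E\pi'\le\nu$. Then $\E\pi(S)\le C|S|$. The constants in this subsection do not depend on $\pi$.

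\begin{lemma}\label{indep}
For every $\eta\in(0,1)$ there are $C,K$ such that, for admissible $\pi$, $0<\delta\le\frac12$ and Borel sets with $\dist(S,S')\ge\delta$,
\[
\E\big[\pi(S)\,\pi(S')^n\big]\le C\delta^{-K}\big(|S|\;\E\pi(S')^n\big)^{1-\eta}.
\]
\end{lemma}
\begin{proof}
Fix points $x_0,\dots,x_n$ and put $A=\{\phi_hx_i\in S'\text{ for }i=1,\dots,n\}$. We claim that there are $c_1,K_1>0$ such that, for $0<h\le h_1:=c_1\delta^{K_1}$ and every $m$,
\begin{equation}\label{claim}
\P(\phi_hx_0\in S,\ A)\le C\big(h^{-d}|S|\,\P(A)\big)^{1-\eta}+C_mh^m ,
\end{equation}
uniformly in the points and the sets.

\textbf{Step 1: localization.} Let $Z_u=(\phi_ux_0,\dots,\phi_ux_n)$, and let $\chi_u$ be the deterministic flow of $a$. For small $u$ it changes distances by a factor of at most $2$. Let $\tau$ be the first time at which $|\phi_ux_i-\chi_ux_i|=\delta/32$ for some $i$. If $h\le\delta^4$, the Gronwall and Burkholder inequalities give $\P(\tau\le h)\le C_mh^m$ for every $m$.

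If $\dist(x_0,x_i)<\delta/4$ for some $i\ge1$, the event in \eqref{claim} is contained in $\{\tau\le h\}$, and \eqref{claim} follows. So assume that all these distances are at least $\delta/4$. Then $\dist(\phi_ux_0,\phi_ux_i)\ge\delta/16$ for $u\le\tau\wedge h$ and $i\ge1$.

\textbf{Step 2: moving one particle only.} For $|v|\le1$ let $y^v$ solve
\[
\dd y^v_u=F(\dd u,y^v_u)+a(y^v_u)\,\dd u+v\,\dd u,\qquad y_0^v=x_0,
\]
and put $Z^v_u=(y_u^v,\phi_ux_1,\dots,\phi_ux_n)$. The diffusions $Z$ and $Z^v$ have the same covariance $\Sigma(z)=(b(z_i,z_j))_{i,j}$, and their drifts differ by $\bar v=(v,0,\dots,0)$. Since $\Sigma$ is nonnegative with bounded second derivatives, $\Sigma^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV}. So the corresponding martingale problems are well posed.

Put $\kappa=c_0(\delta/16)^{K_0}$. By (N$_n$) we have $(\bar v\cdot\zeta)^2\le\kappa^{-1}\zeta\cdot\Sigma(Z_u)\zeta$ for all $\zeta$ and all $u\le\tau\wedge h$. Hence $\bar v=\Sigma(Z_u)^{1/2}g_u$ with $g$ adapted and $|g_u|^2\le1/\kappa$. By Girsanov's theorem the laws of $Z$ and $Z^v$, stopped at time $h$ or at their respective times $\tau$, are equivalent. If $h\le\kappa$, every real power of the density has expectation bounded by a constant depending only on the power. H\"older's inequality gives
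\[
\P(\tau>h,\ \phi_hx_0\in S,\ A)\le C\,\P(y_h^v\in S,\ A)^{1-\eta}.
\]
The event $A$ on the right does not depend on $v$.

\textbf{Step 3: averaging over $v$.} The derivative $\partial_vy^v_u$ solves a linear equation with bounded characteristics, zero initial value and source term $\mathrm{Id}\,\dd u$. Differentiating once more and using the Burkholder and Gronwall inequalities, we get for every $m$
\[
\|\partial_vy_h^v\|_m\le Ch,\qquad\|\partial_vy^v_h-h\,\mathrm{Id}\|_m\le Ch^{3/2},\qquad\|\partial_v^2y_h^v\|_m\le Ch^{5/2}.
\]
By the Sobolev and Markov inequalities, $\sup_{|v|\le1}\|\partial_vy_h^v-h\,\mathrm{Id}\|\le h/2$ outside an event of probability at most $C_mh^m$, for every $m$. In that case $v\mapsto y_h^v$ is injective on the unit ball (also on the torus, since $h$ is small) and has Jacobian at least $(h/2)^d$. Thus $|\{v:y_h^v\in S\}|\le(2/h)^d|S|$. Averaging the estimate of Step 2 over $v$ and using Jensen's inequality proves \eqref{claim}.

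\textbf{Step 4.} Write $\pi$ as the image of an independent measure $\pi''$, of mass at most $1$, under the last $h$ units of time of the flow. Integrate \eqref{claim} against $\E\,\pi''^{\otimes(n+1)}$. With $w=|S|\,\E\pi(S')^n$, Jensen's inequality gives
\[
\E[\pi(S)\pi(S')^n]\le C(h^{-d}w)^{1-\eta}+C_mh^m .
\]
The lemma is trivial if $w=0$ or $w\ge1$. Otherwise take $h=\min(h_1,w^{\eta/d})$ and $m=d/\eta$. The right side is then at most $Ch_1^{-d}w^{(1-\eta)^2}$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{propo}\label{rosen}
For every $q'\in(1,q)$ there are $C,K$ with the following property. If $\pi$ is admissible, $\delta\le\frac12$ is dyadic and the Borel set $S$ meets at most $\delta^{-2d}$ cubes of $\Qq_\delta$, then
\[
\E\,\pi(S)^q\le C\sum_{Q\in\Qq_\delta}\E\,\pi(S\cap Q)^q+C\delta^{-K}|S|^{q'} .
\]
\end{propo}
\begin{proof}
We may assume $|S|\le1$. Split $\Qq_\delta$ into $2^d$ classes so that different cubes of one class are at distance at least $\delta$. It suffices to treat a set $S$ covered by a single class. Put $W=\pi(S)$, $W_Q=\pi(S\cap Q)$ and $W_Q'=W-W_Q$. Then
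\[
\E W^q=\sum_Q\E[W_QW^p]\le2^p\sum_Q\E W_Q^q+2^p\sum_Q\E[W_QW_Q'^{\,p}].
\]
Since $p\le n\le q$, H\"older's inequality and Lemma \ref{indep} give
\[
\E[W_QW_Q'^{\,p}]\le(\E W_Q)^{1-p/n}\big(\E[W_QW_Q'^{\,n}]\big)^{p/n}\le C\delta^{-K}|S\cap Q|^{1-\eta}\,\|W\|_q^{(1-\eta)p}.
\]
Sum over the at most $\delta^{-2d}$ relevant cubes. By Young's inequality the sum is at most
\[
2^{-p-1}\E W^q+C\delta^{-K}|S|^{q(1-\eta)/(1+\eta p)},
\]
with new constants. The first term is finite and can be absorbed. The exponent of $|S|$ exceeds $q'$ if $\eta$ is small.
\end{proof}

\subsection{Proof of the upper bound}

Fix $s\in(0,s_p)$, $p'\in(0,p)$ and $\epsilon\in(0,1)$, and put $q'=p'+1$. By Jensen's inequality $P(s,p')\le(p'/p)P(s,p)<0$. We shall prove that
\begin{equation}\label{goal}
M(r)\le r^{sp'-K\epsilon-o(1)}\qquad(r\to0)
\end{equation}
with $K$ independent of $\epsilon$. Letting $\epsilon\to0$, then $p'\to p$ and $s\to s_p$, gives $M(r)\le r^{ps_p-o(1)}$.

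Let $\delta$ be dyadic with $r^\epsilon\le\delta<2r^\epsilon$, and put
\[
\ell=\log(1/r),\qquad T=\sqrt\ell,\qquad J=\lceil H\sqrt\ell\,\rceil,\qquad t_j=-jT,\qquad L=\lceil\ell^2\rceil .
\]
The constant $H$ will be chosen in Lemma \ref{term}. The point of this choice is that $e^{CT}$ and $(CL^d)^J$ are both $r^{-o(1)}$ for every fixed $C$. We write $O(r^\infty)$ for quantities smaller than every power of $r$. Let $\Lambda=X$ on the torus and $\Lambda=[-2L,2L)^d$ on $\R^d$.

We first pass to a measure of mass at most one. Let $t_*=t_J-1$. In the cases (T) and (OU) put $\pi_{t_*}=\mu_{t_*}$. In the case (B) put $\Lambda_0=[-L,L)^d$, $\Xi=1\vee\mu_{t_*}(\Lambda_0)$ and $\pi_{t_*}=\Xi^{-1}\mu_{t_*}|_{\Lambda_0}$. In all cases let $\pi_t=(\phi_{t_*,t})_*\pi_{t_*}$. Each $\pi_{t_j}$, $0\le j\le J$, is admissible. Gaussian tail bounds, \eqref{V} and Proposition \ref{IBF} give
\begin{equation}\label{loc}
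\max_{j\le J}\E\,\pi_{t_j}(X\setminus\Lambda)=O(r^\infty),\qquad\E\iint V\dd\pi_{t_J}\dd\pi_{t_J}\le r^{-o(1)} .
\end{equation}
Moreover
\begin{equation}\label{red}
M(r)\le Cr^{-\epsilon q}Z_0+O(r^\infty),\qquad Z_0:=\E\sum_{Q\in\Qq_r,\ Q\subset\Lambda}\pi_0(Q)^q .
\end{equation}
In the cases (T) and (OU) this is immediate from \eqref{loc}. In the case (B) write $\mu=\Xi\pi_0+\mu'$, where $\mu'$ is the mass that was outside $\Lambda_0$ at time $t_*$. Then $\E\mu'(U)=O(r^\infty)$. By Proposition \ref{IBF}, both $\E\mu'(U)^q\le(\E\mu'(U))^{1/2}(\E\mu(U)^{2q-1})^{1/2}$ and $\E[\Xi^q;\,\Xi>r^{-\epsilon}]$ are $O(r^\infty)$. This proves \eqref{red}.

An \emph{itinerary} of length $j\le J$ is a sequence $w=(Q_0,\dots,Q_j)$ of cubes in $\Lambda$ with $Q_0\in\Qq_r$ and $Q_1,\dots,Q_j\in\Qq_\delta$. Put
\[
C_w=\{x:\ \phi_{t_j,t_i}(x)\in Q_i\text{ for }0\le i\le j\}\subset Q_j .
\]
For fixed $j$ these sets are disjoint, and they depend only on the flow in $[t_j,0]$. Define
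\[
Z_j=\E\sum_{w}\pi_{t_j}(C_w)^q,\qquad I_j=\E\sum_w|C_w|^{q'},
\]
where the sums run over the itineraries of length $j$.

\begin{lemma}\label{iter}
We have $Z_0\le r^{-o(1)}\big(Z_J+\delta^{-K}\max_{1\le j\le J}I_j\big)+O(r^\infty)$, with $K$ independent of $\epsilon$.
\end{lemma}
\begin{proof}
For $w$ of length $j<J$ let $S_w=\Lambda\cap\phi_{t_{j+1},t_j}^{-1}(C_w)$. The sets $S_w\cap Q$, for $Q\in\Qq_\delta$ contained in $\Lambda$, are exactly the sets $C_{(w,Q)}$. For small $r$ there are at most $\delta^{-2d}$ such cubes, so $|S_w|^{q'}\le\delta^{-2dp'}\sum_Q|C_{(w,Q)}|^{q'}$. Further
\[
Z_j\le2^p\,\E\sum_w\pi_{t_{j+1}}(S_w)^q+2^p\,\E\,\pi_{t_{j+1}}(X\setminus\Lambda).
\]
The sets $S_w$ are independent of $\pi_{t_{j+1}}$. We may therefore apply Proposition \ref{rosen} conditionally on the flow in $[t_{j+1},0]$. This gives
\[
Z_j\le CZ_{j+1}+C\delta^{-K}I_{j+1}+O(r^\infty)
\]
with $C$ independent of $r$ and $j$. Iterate, and use $C^J=r^{-o(1)}$.
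\end{proof}

\begin{lemma}\label{term}
If $H$ is large enough, then $Z_J\le r^{dp}$ for small $r$.
\end{lemma}
\begin{proof}
If $\dist(x,y)\le\sqrt d\,\delta$, then \eqref{V} gives, for small $r$,
\[
\E V(\phi_Tx,\phi_Ty)\le C(e^{-\gamma T}+\delta^\theta)V(x,y)\le e^{-\gamma T/2}V(x,y).
\]
By the Markov property and $V\ge1$, two points $x,y$ lie in the same $C_w$ of length $J$ with probability at most $e^{-\gamma JT/2}V(x,y)$. With \eqref{loc} this yields $\E\sum_w\pi_{t_J}(C_w)^2\le r^{\gamma H/2-o(1)}$. The total mass is at most one, so by H\"older's inequality $Z_J\le\big(\E\sum_w\pi_{t_J}(C_w)^2\big)^{p\wedge1}$.
\end{proof}

The sets $C_w$ are thin and curved, and we do not try to bound their volume by the derivative at a single point. The following averaged bound is enough.

\begin{lemma}\label{vol}
For small $r$ there is an event $\mathcal G$ with $\P(\mathcal G^c)\le r^{dp}$ on which, uniformly for all itineraries $w$ of length $1\le j\le J$,
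\[
\int_{C_w}\Phi^s(\Dd\phi_{t_j,0}(x))\,\dd x\le r^{s-o(1)} .
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: the event.} Let $f_i=\phi_{t_i,t_{i-1}}$, let $\Lambda^+$ be the $1$-neighbourhood of $\Lambda$, and put $\Gamma_i=1+\sup_{\Lambda^+}\|\Dd f_i\|$. The $\Gamma_i$ are independent, so \eqref{mom} gives $\E\prod_{i\le J}\Gamma_i\le(CL^de^{CT})^J=r^{-CH-o(1)}$. Hence for a suitable constant $K_2$
\begin{equation}\label{G1}
\Gamma_1\cdots\Gamma_J\le r^{-K_2}
\end{equation}
outside an event of probability at most $r^{dp}/2$. Choose an integer $N$ with $(N-2)\epsilon>(d+1)K_2+d$. By \eqref{mom} with large $m$,
\begin{equation}\label{G2}
\sup_{\Lambda^+}\|\Dd^kf_i\|\le\delta^{-1/2}\qquad(1\le k\le N+1,\ 1\le i\le J)
\end{equation}
outside an event of probability $O(r^\infty)$. Let $\mathcal G$ be the event that \eqref{G1} and \eqref{G2} hold.

\textbf{Step 2: polynomial approximation.} Work on $\mathcal G$ and fix $w$ with $C_w\ne\emptyset$. On the torus, lift the cubes to $[0,1)^d$. The set $f_i(Q_i)$ has diameter $O(\sqrt\delta)$ and so meets only one integer translate of $Q_{i-1}$. We choose the lift of $f_i$ for which this translate is $Q_{i-1}$ itself.

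Let $R_i$ be the Taylor polynomial of $f_i$ of degree $N$ at the centre of $Q_i$. On the $\delta$-neighbourhood of $Q_i$ we have $|f_i-R_i|+\|\Dd f_i-\Dd R_i\|\le\delta^{N-1}$ for small $r$. Put $f=f_1\circ\dots\circ f_j$ and $R=R_1\circ\dots\circ R_j$. Then $R$ is a polynomial map of degree at most $N^J$.

For $x\in C_w$ put $x_j=z_j=x$, $x_{i-1}=f_i(x_i)$ and $z_{i-1}=R_i(z_i)$. As long as $|z_i-x_i|\le\delta$, we have $|z_{i-1}-x_{i-1}|\le\Gamma_i|z_i-x_i|+\delta^{N-1}$. By induction and \eqref{G1},
\[
|z_i-x_i|\le J\delta^{N-1}r^{-K_2}\le r\le\delta\qquad\text{for all }i.
\]
By \eqref{G2} it follows that $\|\Dd R_i(z_i)-\Dd f_i(x_i)\|\le\kappa:=CJ\delta^{N-2}r^{-K_2}$. The chain rule gives
\[
\|\Dd f(x)\|\le r^{-K_2},\qquad\|\Dd R(x)-\Dd f(x)\|\le r^{-K_2}\big((1+\kappa)^J-1\big)\le r^{(N-2)\epsilon-2K_2-o(1)} .
\]
By the choice of $N$, corresponding minors of $\Dd R(x)$ and $\Dd f(x)$ differ by at most $r^d$. Also $R(C_w)$ lies in a cube of side $3r$.

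\textbf{Step 3: counting preimages.} Consider the $k\times k$ minor of $\Dd R$ with row set $\mathcal I$ and column set $\mathcal I'$. Up to sign it is the Jacobian of the polynomial map
\[
x\mapsto\big((R(x)^i)_{i\in\mathcal I},\ (x^i)_{i\notin\mathcal I'}\big).
\]
This map sends $C_w$ into a set of volume at most $(3r)^k$. By B\'ezout's theorem, each point has at most $N^{Jd}=r^{-o(1)}$ preimages at which the Jacobian does not vanish. By the area formula, the integral of the modulus of the minor over $C_w$ is at most $r^{k-o(1)}$.

Now $\Phi^k(A)$ is at most the sum of the moduli of the $k\times k$ minors of $A$. With Step 2 we obtain $\int_{C_w}\Phi^k(\Dd f)\le r^{k-o(1)}$ for $k=1,\dots,d$, and this is trivial for $k=0$. H\"older's inequality gives the claim for noninteger $s$.
\end{proof}

We can now prove \eqref{goal}. Write $\Phi=\Phi^s(\Dd\phi_{t_j,0}(\cdot))$. On $\mathcal G$, H\"older's inequality and Lemma \ref{vol} give
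\[
|C_w|^{q'}\le\Big(\int_{C_w}\Phi\Big)^{p'}\int_{C_w}\Phi^{-p'}\le r^{sp'-o(1)}\int_{C_w}\Phi^{-p'} .
\]
Off $\mathcal G$ we use $\sum_w|C_w|^{q'}\le|\Lambda|$. Since $P(s,p')<0$, we have $\E\int_\Lambda\Phi^{-p'}\le C|\Lambda|$ uniformly in $j$. Hence
\[
I_j\le C|\Lambda|\big(r^{sp'-o(1)}+r^{dp}\big)\le r^{sp'-o(1)} .
\]
Together with \eqref{red} and Lemmas \ref{iter} and \ref{term}, this proves \eqref{goal}.\hfill$\square$

\subsection{Proof of the lower bound}

Jensen's inequality on the unit cube gives $M(r)\ge C^{-1}r^{dp}$, which settles the case $s_p=d$. Otherwise fix $s\in(s_p,d]$, so that $P(s,p)>0$, and put $k=\lceil s\rceil-1$. We show that $\tilde M(r):=r^{-sp}M(r)$ is bounded away from zero. Letting $s\downarrow s_p$ then completes the proof of Theorem \ref{main}.

Let $T$ and $B$ be integers, to be chosen. For $Q\in\Qq_r$ let $A_Q$ be the derivative of $\phi_T$ at the centre of $Q$, and let $\rho_Q$ be the smallest power of $2$ with $\rho_Q\ge\sigma_{k+1}(A_Q)$. Put $\mathcal R=\{2^{-1},\dots,2^{-BT}\}$ and
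\[
E_Q=\Big\{\rho_Q\in\mathcal R,\ \ r\sup_Q\|\Dd^2\phi_T\|\le2^{-BT}\Big\}.
\]
We estimate the contribution of $E_Q^c$ to $\E\,\Phi^s(A_Q)^{-p}$. On $\{\rho_Q\ge1\}$ we have $\Phi^s(A_Q)\ge2^{-s}$, so this event contributes at most $2^{sp}$. By \eqref{mom} and the Cauchy-Schwarz inequality, $\{\rho_Q<2^{-BT}\}$ contributes at most $Ce^{CT}2^{-BT/2}$. This is at most $1$ for a large $B$ independent of $T\ge1$. For fixed $T$, the contribution of the event that the bound on $\Dd^2\phi_T$ fails tends to zero with $r$, uniformly in $Q$. By Proposition \ref{press}, for large $T$ and all $r\le r_0(T)$,
\begin{equation}\label{big}
\inf_Q\E\big[\Phi^s(A_Q)^{-p};\,E_Q\big]\ge e^{TP(s,p)/2}.
\end{equation}

On $E_Q\cap\{\rho_Q=\rho\}$ the set $\phi_T(Q)$ lies in a rectangular box with sides $Cr\max(\sigma_i(A_Q),\rho)$, $i=1,\dots,d$. It therefore meets at most $C\Phi^s(A_Q)\rho^{-s}$ cubes of $\Qq_{\rho r}$, where $C$ depends only on $d$. Since $\mu_T(\phi_TQ)=\mu(Q)$, convexity gives on this event
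\[
\sum_{Q'\in\Qq_{\rho r}}\mu_T(Q'\cap\phi_TQ)^q\ge C^{-p}\rho^{sp}\,\Phi^s(A_Q)^{-p}\mu(Q)^q .
\]
Sum over $Q\subset U$ and take expectations. The sets $\phi_TQ$ are disjoint, so the left side becomes at most $M(\rho r)$. (In the case (B), invariance under integer translations allows us to replace the restriction $Q\subset U$ by $Q'\subset U$.) On the right side, $\mu$ is independent of $\phi_T$. Dividing by $(\rho r)^{sp}$, summing over $\rho$ and using \eqref{big}, we find for large $T$ and $r\le r_0(T)$
\[
\sum_{\rho\in\mathcal R}\tilde M(\rho r)\ge C^{-p}e^{TP(s,p)/2}\tilde M(r)\ge BT\,\tilde M(r).
\]
Thus for every dyadic $r\le r_0$ there is $\rho\in\mathcal R$ with $\tilde M(\rho r)\ge\tilde M(r)$. We obtain a sequence $r_i\downarrow0$ with bounded ratios along which $\tilde M$ is nondecreasing and positive. Since $M$ is nondecreasing in $r$, it follows that $\inf_{r\le r_0}\tilde M(r)>0$.\hfill$\square$

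\section{The spectrum of isotropic flows}

\subsection{The formula in every dimension}

Let $\mathcal W=\{x\in\R^d:x_1\ge\dots\ge x_d\}$ and let $\pr$ be the Euclidean projection onto this convex cone. Put
\[
\varrho=\Big(\frac{d+1}2-i\Big)_{i\le d},\qquad\bar\lambda=\frac{\lambda_1+\dots+\lambda_d}d,\qquad e^s=(\underbrace{1,\dots,1}_{k},s-k,0,\dots,0)
\]
for $k\le s\le k+1$. By \eqref{lyap} we have $\lambda=\bar\lambda\mathbf 1+\alpha\varrho$, where $\mathbf 1=(1,\dots,1)$. The variance of $\log\det A_1$ is $v=d\alpha+d^2\beta\ge0$, and $\bar\lambda=-c-v/2d$.

\begin{theo}\label{iso}
Let $\phi$ be locally isotropic with $\lambda_1>0$, and on the torus assume \textnormal{(N$_n$)} for all $n$. Then for every $p>0$ the dimension $\xi(p)/p$ is the unique zero in $(0,d]$ of
\begin{equation}\label{formula}
s\mapsto P(s,p)=-\bar\lambda ps+\frac\beta2p^2s^2+\frac\alpha2\Big(|\pr(\varrho-pe^s)|^2-|\varrho|^2\Big).
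\end{equation}
\end{theo}
\begin{proof}
Write $\Sigma(A)=(\log\sigma_i(A))_{i\le d}\in\mathcal W$ and $\vartheta=-pe^s$, so that $\Phi^s(A)^{-p}=e^{\langle\vartheta,\Sigma(A)\rangle}$. For $z\in\R^d$ we have $\E e^{\langle z,Y(A_t)\rangle}=e^{t\mathcal H(z)}$ with
\[
\mathcal H(z)=\langle z,\lambda\rangle+\frac\alpha2|z|^2+\frac\beta2\langle z,\mathbf 1\rangle^2 .
\]
Put $y=\pr(\vartheta+\varrho)$ and $z=y-\varrho$. By the characterization of the projection onto a cone, $\langle\vartheta-z,x\rangle\le0$ for all $x\in\mathcal W$, with equality for $x=y$ and $x=\pm\mathbf 1$. In particular $\mathcal H(z)$ equals the right side of \eqref{formula}. We show that $P(s,p)=\mathcal H(z)$.

\textbf{Step 1: $P\le\mathcal H(z)$.} Let $O$ be Haar distributed on the orthogonal group and independent of $A_t$. Conjugation invariance shows that $Y(A_tO)$ has the law of $Y(A_t)$. Write $A_t=O_1\operatorname{diag}(\sigma_i)O_2$. Given $A_t$, with a fixed positive probability all leading principal minors of $O_2O$ have modulus at least $\frac12$. In that case the volume spanned by the first $k$ columns of $A_tO$ lies between $\frac12\sigma_1\cdots\sigma_k$ and $\sigma_1\cdots\sigma_k$ for every $k$. Thus $|Y(A_tO)-\Sigma(A_t)|\le C$, and
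\[
\E e^{\langle\vartheta,\Sigma(A_t)\rangle}\le\E e^{\langle z,\Sigma(A_t)\rangle}\le C\,\E e^{\langle z,Y(A_tO)\rangle}=Ce^{t\mathcal H(z)} .
\]

\textbf{Step 2: $P\ge\mathcal H(z)$.} By conjugation invariance, the triangular factor of $A_t$ at integer times is a product of independent, identically distributed triangular matrices. This remains true under the measure $\P^*$ with density $e^{\langle z,Y(A_t)\rangle-t\mathcal H(z)}$, and the factors and their inverses still have all moments. Under $\P^*$ the logarithms of the diagonal entries of a factor have mean
\[
x^*=\nabla\mathcal H(z)=\alpha y+\mathrm{const}\cdot\mathbf 1\in\mathcal W .
\]
The Lyapunov exponents of such a triangular product are these means in decreasing order (apply \cite[Lemma 3.6]{FK} to the exterior powers). Hence both $\Sigma(A_t)/t$ and $Y(A_t)/t$ converge to $x^*$ in $\P^*$-probability. Since $\langle\vartheta-z,x^*\rangle=0$,
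\[
\E e^{\langle\vartheta,\Sigma(A_t)\rangle}=e^{t\mathcal H(z)}\,\E^*e^{\langle\vartheta,\Sigma(A_t)\rangle-\langle z,Y(A_t)\rangle}\ge e^{t\mathcal H(z)-o(t)} .
\]

This proves \eqref{formula}. The function $P(\cdot,p)$ is continuous, and $P(d,p)=-\bar\lambda pd+vp^2/2\ge0$. The theorem now follows from Proposition \ref{press} and Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{cons}
Under the assumptions of Theorem \ref{iso} the following hold.
\begin{enumerate}
\item[\textnormal{(a)}] As $p\downarrow0$, $\xi(p)/p$ tends to the Lyapunov dimension. Also $\xi(1)=2\lambda_1/\beta_L$.
\item[\textnormal{(b)}] Unless $c=v=0$, which is the volume preserving case, the saturation exponent $\xi_\infty$ is finite. It is the positive zero of
\[
P(1,u)=-\frac{\lambda_1+\dots+\lambda_j}{j}\,u+\Big(\beta+\frac\alpha j\Big)\frac{u^2}2-\frac{\alpha j(j^2-1)}{24},
\]
where $j$ is the largest integer in $[1,d]$ with $j(j-1)/2\le u$.
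\item[\textnormal{(c)}] For every $p>0$, the exponent $\xi(p)$ of an IBF is the limit as $c\downarrow0$ of the exponents of the IOUFs with the same covariance.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) For $p\le1$ the vector $\varrho-pe^s$ lies in $\mathcal W$, so $P(s,p)=\mathcal H(-pe^s)$. Hence $P(s,p)/p\to-\langle e^s,\lambda\rangle$ as $p\downarrow0$, and the positive zero of this function is the Lyapunov dimension. For $p=1$ we get $P(s,1)=-s\lambda_1+\beta_Ls^2/2$.

(b) The projection of $\varrho-ue^1$ replaces the first $j$ entries by their mean $(d-j)/2-u/j$, which gives the formula. For $j=d$ it reads $(c+v/2d)u+vu^2/2d^2-\mathrm{const}$, and this tends to infinity unless $c=v=0$.

(c) By \eqref{formula} the drift adds $cps$ to $P(s,p)$. The claim follows from the sign properties in Proposition \ref{press}.
\end{proof}

The value of $\xi(1)$ agrees with the behaviour at zero of the speed measure of the distance process computed in \cite{BD}.

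\subsection{The case of the plane}

Let $d=2$ and $c=0$, and define the degree of compressibility $\wp$ by $\beta_L/\beta_N=(1+2\wp)/(3-2\wp)$. Then $\lambda_1>0$ if and only if $\wp<\frac12$.

\begin{corollary}
Under the assumptions of Theorem \ref{iso}, for $0<\wp<\frac12$,
\[
\xi(p)=\frac{2p+\sqrt{(1+2\wp)^2-8\wp p^2}}{1+2\wp}-1\quad\text{if }p\le p_c,\qquad\xi(p)=\xi_\infty\quad\text{if }p\ge p_c,
\]
where
\[
p_c=\frac12\sqrt{1+\frac1{2\wp}},\quad\xi_\infty=2p_c-1\quad\text{if }\wp\le\frac16,\qquad\qquad p_c=\xi_\infty=\frac{2-4\wp}{1+2\wp}\quad\text{if }\wp\ge\frac16 .
\]
\end{corollary}
\begin{proof}
The zeros of $P$ do not change if $\beta_L$ and $\beta_N$ are multiplied by a common factor. So we may take $\alpha=2$, $\beta=2\wp-1$ and $\bar\lambda=-2\wp$. Corollary \ref{cons}(b) gives the stated values of $\xi_\infty$. If $\max(p,2p-1)\le u\le2p$, then $\varrho-pe^{u/p}\in\mathcal W$ and
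\[
P(u/p,p)=\tfrac12(1+2\wp)u^2+(1+2\wp-2p)u+2p^2-2p .
\]
The first expression in the statement is the larger root of this quadratic, and it is at most $2p$. It is at least $2p-1$ if $8\wp p^2\le1+2\wp$. It is at least $p$ if $p\le(2-4\wp)/(1+2\wp)$. Distinguishing $p\le1$ from $p\ge1$, we see that it lies in the required range for all $p\le p_c$. So it equals $\xi(p)$ there. At $p=p_c$ its value is $\xi_\infty$, and Corollary \ref{sat} gives the rest.
\end{proof}

This is the prediction (10) of \cite{BGH} for the Kraichnan model, with the radicand read as quadratic in the order, as their values of $p_c$ and $\xi_\infty$ require.

\end{document}
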